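\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{{\mathcal T}_L}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Ord}{\mathcal O}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{\bf Uniqueness and sharp stability of droplets for the Gates-Lebowitz-Penrose free energy functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
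We determine all minimizers of the Gates-Lebowitz-Penrose free energy with prescribed mean $n$ on a large torus of side $L$, throughout the range in which the macroscopic theory predicts a uniform state or a round droplet. There is exactly one transition value $n_c(L)$. Below it the minimizer is uniform. Above it the minimizer is unique up to translation, and radial up to an exponentially small error. The excess free energy of any profile controls the square of its $L^1$ distance from the minimizer, with the optimal dependence on $L$. This solves the shape problem of Carlen, Carvalho, Esposito, Lebowitz and Marra. The interaction is bounded and radial, but need not be monotone or continuous. We also find the finite size correction to $n_c(L)$. In two dimensions we treat every value of $n$, and we do so in three dimensions given the recently announced solution of the periodic isoperimetric problem.
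\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 49S05, 49Q20, 82B26}

\section{Introduction}

\subsection{The free energy functional}

Fix $d\ge2$ and an inverse temperature $\beta>1$. Write $\T=\R^d/L\mathbb Z^d$, let $\M$ consist of the measurable functions $m:\T\to[-1,1]$, and let $\M_n$ consist of those with mean value $n$. The Gates-Lebowitz-Penrose (GLP) functional \cite{LP,GP} is
\begin{equation}\label{GLP}
\F(m)=\int_{\T}F(m(x))\dd x+\frac14\int_{\T}\int_{\T}J(x-y)[m(x)-m(y)]^2\dd x\dd y\ .
\end{equation}
Here
$$F(m)=f(m)-\frac{m^2}2+{\rm const}\ ,\qquad f(m)=\frac1\beta\Big[\frac{1-m}2\log\frac{1-m}2+\frac{1+m}2\log\frac{1+m}2\Big]\ ,$$
and the constant makes $F$ vanish at its two minima $\pm m_\beta$. About the interaction we assume only that $J\geq0$ is bounded, measurable and radial, and that
$$\int_{\R^d}J\dd x=1\ ,\qquad J(x)=0\ \text{ for }|x|>1\ ,\qquad J(x)\ge a>0\ \text{ for }|x|\le\tfrac12\ .$$
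We study $f_L(n)=\min\{\F(m):m\in\M_n\}$. The minimum exists because $\F$ is weakly lower semicontinuous in $L^2$. Since $\F$ governs the large deviations of Ising systems with Kac potentials \cite{P,CELM}, the near-minimizers matter as much as the minimizers.

When $n$ is slightly above $-m_\beta$, the excess magnetization can spread out or condense into a droplet. Biskup, Chayes and Koteck\'y \cite{BCK,BCKb} identified the critical scale $n=-m_\beta+KL^{-d/(d+1)}$ for this competition, and settled it for the planar Ising model. For the functional (\ref{GLP}), Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{C09} found the leading term of $f_L(n)$ on this scale. They showed that there is a $K_\star$ such that, for fixed $K$ and large $L$, the minimizer is uniform if $K<K_\star$, while near-minimizers contain a definite volume of the $+$ phase if $K>K_\star$. Their lower bound rests on the Riesz rearrangement inequality. It therefore needs $J$ to be radially non-increasing, and it loses all information on shape. They posed the \emph{shape problem}: show that a profile which is not round pays a quantifiable price in free energy. The problem is raised again in \cite{CELM}, where it is also noted that the case $K=K_\star$ is undecided.

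Qualitative roundness can be extracted from the $\Gamma$-convergence theorem of Alberti and Bellettini \cite{AB1,AB2}, as we do in Lemma~\ref{compact}. The closest quantitative work is that of Carlen and Maggi \cite{CM}. With the shape problem in view, they proved a stability estimate for the Riesz inequality, for Lipschitz decreasing kernels and certain pairs of nested sets, in which the asymmetry appears to the power $8(d+2)$. They deferred the application to $\F$. Christ \cite{Ch} and Frank and Lieb \cite{FL} obtained the power $2$ in the Riesz inequality, but with the range of the kernel comparable to the size of the set. Here the ratio of these lengths tends to zero. More is known for local functionals, where the co-area formula is available. Droplets on the torus are studied in \cite{BGLN,C06,GWW}. Maggi and Restrepo \cite{MR} proved uniqueness and uniform quadratic stability for the Allen--Cahn energy on $\R^d$ under a nonlinear volume constraint.

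We prove uniqueness and the optimal quadratic estimate for (\ref{GLP}), without using spherical rearrangement. We foliate by radial translates of an exact radial solution and apply the non-local calibration identity of Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. A droplet is unstable at fixed chemical potential, so this identity has a negative term as well as a positive one, as does the formula of Fusco and Julin \cite{FJ} for the perimeter. The main work is to show that the positive term wins, with no regularity assumption on the competitor. For this we combine a convexity in the heights of level sets, found for planar fronts in \cite{AB1,Cdc}, with Fuglede's expansion in spherical harmonics \cite{Fu}. The reduction to a thin shell adapts Almgren's truncation argument (see \cite{Ma}), and the mass constraint enters through a slope condition as in \cite{GSS}.

Section 2 recalls the reduced problem and states the theorems. Section 3 constructs the radial droplets, and Section 4 proves the lower bound near them. The theorems on droplets are proved in Section 5, and Section 6 deals with tubes and slabs.

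\section{The heuristic analysis}

\subsection{The reduced variational problem}

Write $x=(s,p)\in\R\times\R^{d-1}$ and $\bar J(s)=\int J(s,p)\dd p$. The compressibility is $\chi=1/F''(m_\beta)$, and the surface tension is
\begin{equation}\label{S}
S=\inf\Big\{\int_\R F(m)\dd z+\frac14\iint\bar J(z-z')[m(z)-m(z')]^2\dd z\dd z'\ :\ m(\pm\infty)=\mp m_\beta\Big\}\ .
\end{equation}
Let $\sigma_d$ be the area of the unit sphere, and $\omega_d=\sigma_d/d$. Put
$$\delta=n+m_\beta\ ,\qquad K=\delta L^{\frac d{d+1}}\ ,\qquad D_0=\omega_dr_0^d=\frac{\delta L^d}{2m_\beta}\ ,\qquad \ell=\max\{D_0^{1/d},L^{\frac d{d+1}}\}\ .$$
Thus $D_0$ is the equimolar volume. If $\delta\le0$ we set $\ell=L^{d/(d+1)}$. Following \cite{BCK}, a droplet of radius $R\in[0,r_0]$ in a uniform background should cost
$$\Phi_L(R)=S\sigma_dR^{d-1}+L^dF\big(n-2m_\beta\omega_dR^d/L^d\big)\ .$$
The numbers $\nu=D_0/\ell^d$ and $\lambda=L^d/\ell^{d+1}$ lie in $[0,1]$ and depend only on $K$. Replacing $F$ by its quadratic approximation turns $\ell^{1-d}\Phi_L(t\ell)$ into
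$$\psi(t)=S\sigma_dt^{d-1}+\frac{2m_\beta^2}{\chi\lambda}(\nu-\omega_dt^d)^2\ .$$
We allow $K=\infty$. Then $\lambda=0$, and the last term stands for the constraint $\omega_dt^d=\nu=1$. For $\lambda>0$, $\psi'(t)$ has the sign of $N(t)-\nu$, where $N$ is the convex function
$$N(t)=\omega_dt^d+\frac{(d-1)\chi S\lambda}{4m_\beta^2\,t}\ .$$
Let $t_+$ be the largest root of $N(t)=\nu$, when there is one. By the computation in \cite{BCK,C09}, $\psi$ is minimized only at $0$ if $K<K_\star$, only at $t_+$ if $K>K_\star$, and at both if $K=K_\star$. In the last case $\omega_dt_+^d=2\nu/(d+1)$. The threshold is\footnote{This is the solution of the equation $C(K)=C_\star$ of \cite{C09}. The closed form printed in the arXiv version of that paper differs from it by a factor $2$.}
$$K_\star=(d+1)m_\beta\Big(\frac{\chi S}{2m_\beta^2}\Big)^{\frac d{d+1}}\omega_d^{\frac1{d+1}}\ .$$
Fix $K_1<K_\star<K_2$, with $K_1$ so close to $K_\star$ that $N=\nu$ has two distinct roots for $K_1\le K<\infty$. For $K\ge K_1$, both $t_+$ and $N'(t_+)$ are then bounded above and away from zero.

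This ansatz takes roundness for granted. Moving the sphere outward by $H(\theta)$ at fixed volume should cost $\frac12SR^{d-3}\int(|\nabla H|^2-(d-1)H^2)\dd\theta$, and it moves the profile by about $R^{d-1}\int|H|\dd\theta$ in $L^1$. One therefore expects the excess free energy to control $\ell^{-d-1}$ times the squared $L^1$ distance, modulo translations.

\subsection{Statements of the theorems}

Let $\zeta_d$ be the supremum of those $\zeta\le\frac12$ such that, for each volume in $(0,\zeta)$, all sets of least perimeter in ${\mathcal T}_1$ are balls of radius less than $\frac12$. It is known that $\zeta_d>0$ \cite{MJ} and $\zeta_2=1/\pi$ \cite{HHM}, and $\zeta_3=4\pi/81$ has been announced in \cite{OA}. Fix any $\zeta\in(0,\zeta_d)$ and put $\bar n=-m_\beta+2m_\beta\zeta$.

Below, $c$ and $C$ are positive constants depending only on $d,\beta,J,\zeta,K_1,K_2$, and $L$ is large in terms of these data. We write $|x|$ for the distance to $0$ in $\T$, $B_R=\{|x|<R\}$, and $\bar m$ for the minimizer of (\ref{S}) with $\bar m(0)=0$.

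\begin{thm}\label{thm1}
There are a number $n_c=n_c(L)$, with $K_1<(n_c+m_\beta)L^{d/(d+1)}<K_2$, and non-constant profiles $u_n\in\M_n$, defined when $n\le\bar n$ and $K\ge K_1$, such that the minimizers of $\F$ on $\M_n$ are exactly:
\begin{enumerate}
\item the constant $n$, if $-1\le n<n_c$;
\item the constant $n$ and the translates of $u_n$, if $n=n_c$;
\item the translates of $u_n$, if $n_c<n\le\bar n$.
\end{enumerate}
Moreover there are a radius $R_n=t_+\ell+\Ord(1)$ and a strictly decreasing function $U$ with
$$\sup_x|u_n(x)-U(|x|-R_n)|\le Ce^{-c\ell}\ ,\qquad\sup_z|U(z)-\bar m(z)|\le C/\ell\ .$$
\end{thm}

The next theorem solves the shape problem, uniformly across the transition. Let ${\mathcal S}_n$ be the set that contains the constant $n$ if $K\le K_2$, and the translates of $u_n$ if $K\ge K_1$.

\begin{thm}\label{thm2}
For every $n\in[-1,\bar n]$ and every $m\in\M_n$ there is a $w\in{\mathcal S}_n$ with
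\begin{equation}\label{stab}
\F(m)\ge\F(w)+c\,\ell^{-d-1}\|m-w\|_1^2\ .
\end{equation}
In particular, if $K>K_2$, then
\begin{equation}\label{stab2}
\frac{\F(m)-f_L(n)}{\ell^{d-1}}\ge c\,\inf_y\Big(\frac{\|m-u_n(\cdot-y)\|_1}{\ell^d}\Big)^2\ .
\end{equation}
\end{thm}

\begin{remark}
Neither the exponent $2$ nor the power of $\ell$ in (\ref{stab2}) can be improved. To see this, take an ellipsoid of volume $|B_{R_n}|$ whose axis ratio is $1+\tau$, compose $\bar m$ with the signed distance to its boundary, and add a constant to fix the mean. As $L\to\infty$ the left side of (\ref{stab2}) is $\Ord(\tau^2)+o(1)$, while the infimum on the right is at least $c\tau^2-o(1)$.

The estimate also controls level sets. If the left side of (\ref{stab2}) is ${\mathcal D}\le1$, there is a ball $B$ of radius $R_n$ such that
$$|\{m>h\}\triangle B|\le C\ell^d\big({\mathcal D}^{1/2}+\ell^{-1}(m_\beta-|h|)^{-2}\big)\qquad\text{for all }|h|<m_\beta\ .$$
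For $h=0$ this holds because $u_n$ is within $C\ell^{d-1}$ in $L^1$ of a step function with values near $\pm m_\beta$ (Lemmas~\ref{front} and~\ref{local}). For other $h$, use $|\{|m|\le|h|\}|\le C\F(m)(m_\beta-|h|)^{-2}$.
\end{remark}

The main theorem of \cite{C09} gives $f_L(n)$ up to $o(\ell^{d-1})$ for fixed $K$. We gain two powers of $\ell$, uniformly in $n$.

\begin{thm}\label{thm3}
For $-m_\beta<n\le\bar n$,
$$f_L(n)=\min_{0\le R\le r_0}\Phi_L(R)+\Ord(\ell^{d-3})\ .$$
The transition value satisfies
$$n_c(L)=-m_\beta+K_\star L^{-\frac d{d+1}}+\frac{(3d^2+1)\,\chi m_\beta K_\star^2}{3(d+1)^2\beta(1-m_\beta^2)^2}\,L^{-\frac{2d}{d+1}}+\Ord\big(L^{-\frac{3d}{d+1}}\big)\ .$$
\end{thm}

In particular, at $K=K_\star$ the minimizer is uniform for large $L$.

For larger $n$ we need to know the sets of least perimeter in ${\mathcal T}_1$ with volume at most $\frac12$. For $d=2$ they are disks up to volume $1/\pi$, and strips from there on \cite{HHM}. For $d=3$, according to \cite{OA}, they are balls up to volume $4\pi/81$, round tubes from $4\pi/81$ to $1/\pi$, and slabs from there on. Say that a non-constant profile has \emph{type} $k$ if, after a translation and a permutation of coordinates, it is uniformly within $Ce^{-c\ell}$ of a function $U(|(x_1,\dots,x_k)|-R)$, with $U$ decreasing, $\sup|U-\bar m|\le C/\ell$ and $c\ell\le R<L/2$. Droplets have type $d$, and slabs have type $1$.

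\begin{thm}\label{thm4}
Let $d=2$, or let $d=3$ and assume the classification of \cite{OA}. There are numbers $n_c=n_d<\dots<n_1<n_0=0$ with the following properties. For $n_k<n<n_{k-1}$, and for $n=0$ when $k=1$, the minimizer has type $k$ and is unique up to translations and permutations of coordinates. At $n=n_k$ with $1\le k<d$ there are exactly two minimizers up to these symmetries, of types $k+1$ and $k$. The estimate (\ref{stab}) holds for all $n\le0$, with ${\mathcal S}_n$ consisting, for $n>\bar n$, of the local minimizers constructed in Section 6.
\end{thm}

The symmetry $m\mapsto-m$ then covers $n>0$.

\section{The upper bound}

Put $\G_\mu(m)=\F(m)-\mu\int m$. For small $|\mu|$, let $m_\pm=m_\pm(\mu)=\pm m_\beta+\chi\mu+\Ord(\mu^2)$ be the outer roots of $F'=\mu$. If $\sup|w|<1$, then
\begin{equation}\label{taylor}
\G_\mu(w+v)-\G_\mu(w)=\int e(w)\,v\dd x+\B_w(v)\ ,
\end{equation}
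where $e(w)=f'(w)-J*w-\mu$ and
$$\B_w(v)=\int[f(w+v)-f(w)-f'(w)v]\dd x-\frac12\int v\,J*v\dd x\ .$$
Since $J\ge0$, we also have, with $\wedge$ and $\vee$ denoting minimum and maximum,
\begin{equation}\label{submod}
\G_\mu(m\wedge w)+\G_\mu(m\vee w)\le\G_\mu(m)+\G_\mu(w)\ .
\end{equation}

\subsection{The planar front}

We use two elementary principles on the line.

\smallskip\noindent{\bf (T)} Let $y$ be bounded, and suppose that $A(z)y(z)-\int_{-1}^1j(z,s)y(z+s)\dd s=g(z)$ for $z\ge Z$, where $j\ge0$ and $c+\int j\dd s\le A\le C$. If $|g|\le Be^{-cz}$, then $|y|\le C(B+\|y\|_\infty)e^{-c'z}$ for $z\ge Z$. If $g=0$ and $y\ge0$ on $[Z-1,Z]$, then $y\ge0$ on $[Z,\infty)$. The same holds near $-\infty$.

\smallskip\noindent{\bf (H)} If $y\ge0$ and $y\asymp\bar J*y$, then $y(z+s)\le Cy(z)$ for $|s|\le2$.

\smallskip
For (T), iterate $\sup_{z\ge t}|y|\le(1-c')\sup_{z\ge t-1}|y|+C\sup_{z\ge t}|g|$, and argue likewise with the negative part of $y$. For (H), note that $\bar J\ge c$ on $[-\frac14,\frac14]$. Iteration gives $y(z)\ge c\int_{-3}^3y(z+s)\dd s$, and $\bar J$ is bounded.

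By \cite{AB1}, (\ref{S}) has a non-increasing minimizer $\bar m$. It solves $f'(\bar m)=\bar J*\bar m$, and the right side is Lipschitz. Hence $\vp_0=-\bar m'$ solves $f''(\bar m)\vp_0=\bar J*\vp_0$, and is continuous and positive. Both (T) and (H) apply to $\vp_0$, since $f''(\pm m_\beta)=1+1/\chi$. We normalize $\bar m(0)=0$. The maximum and minimum of two such minimizers are again minimizers, as in (\ref{submod}), and ordered solutions that touch coincide. So $\bar m$ is unique, and therefore odd. (For smooth $J$ see \cite{DOPT,P}.)

Because $J$ is radial, the following two expressions agree:
$$q(s):=\int_{|s|}^\infty t\bar J(t)\dd t=\frac1{d-1}\int J(s,p)|p|^2\dd p\ .$$
Let $A(s)=\int[\bar m(z+s)-\bar m(z)]^2\dd z$. Stationarity of $\bar m$ under dilations gives $S=\frac14\int s\bar J(s)A'(s)\dd s=\frac14\int qA''\dd s$, which is the familiar formula
\begin{equation}\label{S2}
2S=\int\vp_0\,(q*\vp_0)\dd z\ .
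\end{equation}

\subsection{Curved fronts}

At distance $1/\kappa$ from the origin, convolution with $J$ acts on radial functions by
\begin{equation}\label{Tk}
T_\kappa y(z)=\int J(x)\,y(z+s_\kappa(x))\dd x=\int_{-1}^1j_\kappa(s)\,y(z+s)\dd s\ ,\qquad s_\kappa(x)=\frac{|e_1+\kappa x|-1}\kappa\ .
\end{equation}
Polar coordinates and the identity $|r\theta-r'\theta'|^2=(r-r')^2+rr'|\theta-\theta'|^2$ give
\begin{equation}\label{jk}
j_\kappa(s)=(1+\kappa s)^{\frac{d-1}2}\int J(s,p)\Big(1-\frac{\kappa^2|p|^2}{4(1+\kappa s)}\Big)^{\frac{d-3}2}\dd p\ .
\end{equation}
So $j_\kappa$ is smooth in $\kappa$ near $0$ even though $J$ is rough. Also $j_0=\bar J$, $\int j_\kappa=1$, and $\partial_\kappa j_\kappa(s)=\bar J(s)(\frac{d-1}2s+\Ord(\kappa))$. Since $s\bar J=-q'$, any $y$ for which $\vp=-y'$ is positive and satisfies the conclusion of (H) obeys
\begin{equation}\label{dT}
\partial_\kappa T_\kappa y=-\tfrac{d-1}2\,q*\vp+\Ord(\kappa)\vp\ ,\qquad q*\vp\asymp\vp\ .
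\end{equation}

Fix a smooth $g:\R\to[\frac14,2]$ with $g(t)=1+t$ for $|t|\le\frac12$ and $g'(t)=0$ for $|t|\ge1$. Let $\kappa_R(z)=1/(Rg(z/R))$, which equals $1/(R+z)$ for $|z|\le R/2$. A dot denotes $\partial_R$.

\begin{lm}\label{front}
For large $R$ there are $\mu=\mu_R$ and $U=U_R\in C^1(\R)$, depending in a $C^1$ way on $R$, with
\begin{equation}\label{Ueq}
f'(U(z))-T_{\kappa_R(z)}U(z)=\mu\ .
\end{equation}
They have the following properties.

\noindent{\rm(a)} $\vp:=-U'>0$, $U(\pm\infty)=m_\mp$, and $f''(U)\vp=(1+\Ord(1/R))\bar J*\vp$. Moreover $\vp\asymp(U-m_-)(m_+-U)$, $\vp(z+s)\le C\vp(z)$ for $|s|\le2$, and $\vp(\pm(z+t))\le Ce^{-ct}\vp(\pm z)$ for $z,t\ge0$.

\noindent{\rm(b)} $2m_\beta\mu=(d-1)S/R+\Ord(R^{-2})$ and $2m_\beta\dot\mu=-(d-1)S/R^2+\Ord(R^{-3})$.

\noindent{\rm(c)} For $\pm z\ge0$, $U-m_\mp=\bar m\pm m_\beta+\Ord(R^{-1}e^{-c|z|})$ and $\dot U=\dot m_\mp+\Ord(R^{-2}e^{-c|z|})$.
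\end{lm}

\noindent{\bf Proof:} Let ${\mathcal L}y=f''(\bar m)y-\bar J*y$ act on the space $C^1_b$ of $C^1$ functions with $y$ and $y'$ bounded. The operator $f''(\bar m)^{-1}{\mathcal L}$ is a compact perturbation of the invertible operator $y\mapsto y-(1+1/\chi)^{-1}\bar J*y$. Hence $(y,\mu)\mapsto{\mathcal L}y-\mu$, from $\{y(0)=0\}\times\R$ to $C^1_b$, is Fredholm of index zero. It is also injective. Indeed, if ${\mathcal L}y=\mu$, integrating against $\vp_0$ gives $\mu=0$. Then $y$ decays exponentially by (T), and
$$0=\int y\,{\mathcal L}y=\frac12\iint\bar J(z-z')\vp_0(z)\vp_0(z')\Big[\frac y{\vp_0}(z)-\frac y{\vp_0}(z')\Big]^2\dd z\dd z'\ .$$
So $y$ is a multiple of $\vp_0$ vanishing at $0$, and $y=0$.

The left side of (\ref{Ueq}) is a smooth function of $(U,\kappa(\cdot))\in C_b^1\times C_b^1$. In $C^1_b$ we have $\kappa_R=\Ord(1/R)$ and $\dot\kappa_R=\Ord(R^{-2})$. The implicit function theorem gives a solution with
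$$\|U-\bar m\|_{C^1_b}+|\mu|\le C/R\ ,\qquad\|\dot U\|_\infty+|\dot\mu|\le C/R^2\ .$$

Differentiate (\ref{Ueq}) in $z$, using the first form of (\ref{Tk}) and $\kappa_R'=\Ord(R^{-2})$. This gives $f''(U)\vp=\int j(z,s)\vp(z+s)\dd s$ with $j=(1+\Ord(1/R))\bar J$. On a fixed compact interval $\vp$ is close to $\vp_0>0$, so $\vp\ge0$ everywhere by (T), and (H) applies. The limits of $U$ solve $F'=\mu$, so they are $m_\mp$. From
\begin{equation}\label{Fp}
F'(U)-\mu=T_\kappa U-U=\Ord(\vp)
\end{equation}
we get $U-m_-\le C\vp$ for $z\ge0$. The reverse inequality follows from (H). Thus $(U-m_-)'\asymp-(U-m_-)$ for $z\ge0$, and similarly for $z\le0$. This proves (a).

By (\ref{dT}), in the uniform norm,
$${\mathcal L}(U-\bar m)-\mu=-\tfrac{d-1}2\kappa_R\,q*\vp_0+\Ord(R^{-2})\ ,\qquad{\mathcal L}\dot U-\dot\mu=-\tfrac{d-1}2\dot\kappa_R\,q*\vp_0+\Ord(R^{-3})\ .$$
Here $\kappa_R=R^{-1}+\Ord(|z|R^{-2})$ and $\dot\kappa_R=-R^{-2}+\Ord(|z|R^{-3})$. Integrating against $\vp_0$ and using (\ref{S2}) gives (b).

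For (c) take $z\ge0$, and let $A=(f'(U)-f'(m_-))/(U-m_-)$. Then $(A-T_\kappa)(U-m_-)=0$. The function $\bar m+m_\beta$ solves the corresponding planar equation, whose coefficients differ from these by $\Ord(1/R)$. So $A-T_\kappa$ maps the difference of the two functions to $\Ord(R^{-1}e^{-cz})$. Similarly $(f''(U)-T_\kappa)(\dot U-\dot m_-)=\Ord(R^{-2}e^{-cz})$. Now apply (T). The case $z\le0$ is the same.\qed

\subsection{Computation of the free energy}

Fix $\gamma\in(0,\frac14)$ with $(1+2\gamma)r_0\le L/2$ for all $n\le\bar n$. Call $R$ \emph{admissible} if $c_1\ell\le R\le(1+\gamma/2)r_0$, where the constant $c_1>0$ is small enough for the radii that occur below. For such $R$,
$$R\asymp\ell\ ,\qquad(1+\gamma)R\le L/2\ ,\qquad L^d\le CR^{d+1}\ .$$

\begin{lm}\label{trial}
Let $R$ be admissible, and suppose that $\alpha:=\delta-2m_\beta\omega_dR^d/L^d=\Ord(1/R)$. Choose $\tilde\alpha$ so that $w_R=\bar m(|x|-R)+\tilde\alpha$ has mean $n$. Then $\F(w_R)=\Phi_L(R)+\Ord(R^{d-3})$.
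\end{lm}

\noindent{\bf Proof:} Put $z=|x|-R$. Since $\bar m$ is odd, $\tilde\alpha=\alpha+\Ord(R^{d-2}L^{-d})$. For $\pm z>0$,
$$F(\bar m+\tilde\alpha)=F(\mp m_\beta+\tilde\alpha)+F(\bar m)+\tilde\alpha F'(\bar m)+\Ord(R^{-2}e^{-c|z|})\ .$$
As $F(m_\beta+\tilde\alpha)=F(-m_\beta+\tilde\alpha)+\Ord(R^{-3})$, the first term integrates to $L^dF(-m_\beta+\alpha)+\Ord(R^{d-3})$. The third term is odd in $z$ and contributes $\Ord(R^{d-3})$. By (\ref{jk}), near the interface the weight of a pair of radii $r,r'$ in the interaction is $\sigma_d(rr')^{(d-1)/2}\bar J(r-r')(1+\Ord(R^{-2}))$. Expand this weight, and $r^{d-1}$, about $R$. The linear terms cancel under $(z,z')\mapsto(-z,-z')$. So $F(\bar m)$ and the interaction together contribute $S\sigma_dR^{d-1}+\Ord(R^{d-3})$.\qed

\medskip
A much better profile is $V_R(x)=U_R(|x|-R)$. For admissible $R$ and $\mu=\mu_R$, the error $e(V_R)$ vanishes where $||x|-R|\le\gamma R/2$. By (\ref{Fp}) it is $\Ord(\vp(|x|-R))$ elsewhere. Therefore
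\begin{equation}\label{err}
\|e(V_R)\|_1+\|e(V_R)\|_\infty\le Ce^{-cR}\ .
\end{equation}
Let $M(R)=\int V_R$. Lemma~\ref{front} gives $\|\dot V_R\|_1\le CR^{d-1}$ and
\begin{equation}\label{mass}
M(R)=m_-L^d+2m_\beta\omega_dR^d+\Ord(R^{d-2})\ ,\qquad\dot M(R)=2m_\beta\sigma_dR^{d-1}+\chi\dot\mu L^d+\Ord(R^{d-2})\ .
\end{equation}

\begin{lm}\label{Rn}
Let $K\ge K_1$ and $n\le\bar n$. There is a radius $R_n=t_+\ell+\Ord(1)$, continuous in $n$ and less than $r_0$, with $M(R_n)=nL^d$. For $|R-R_n|\le c\ell$ we have $\dot M(R)\asymp\ell^{d-1}$ and
\begin{equation}\label{Psi}
\Psi(R):=\G_{\mu_R}(V_R)+\mu_RnL^d\ge\F(V_{R_n})-Ce^{-c\ell}\ .
\end{equation}
Moreover $\F(V_{R_n})=\Phi_L(R_n)+\Ord(\ell^{d-3})=\ell^{d-1}\psi(t_+)+\Ord(\ell^{d-2})$.
\end{lm}

\noindent{\bf Proof:} By (\ref{mass}) and Lemma~\ref{front}(b),
$$M(R)-nL^d=2m_\beta\ell^d(N(R/\ell)-\nu)+\Ord(\ell^{d-1})\ ,\qquad\dot M=2m_\beta\ell^{d-1}N'(R/\ell)+\Ord(\ell^{d-2})\ .$$
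This gives $R_n$ and the bound on $\dot M$. Also $R_n<r_0$, because $(m_-+m_\beta)L^d\ge c\ell^{d-1}$. By (\ref{err}),
$$\dot\Psi(R)=\dot\mu\,(M(R_n)-M(R))+\Ord(e^{-c\ell})\ .$$
The first term has the sign of $R-R_n$, and $\Psi(R_n)=\F(V_{R_n})$. This proves (\ref{Psi}).

For $R=R_n$ we have $\alpha=\chi\mu+\Ord(\ell^{-2})$, so Lemma~\ref{trial} applies. It also follows that $\Phi_L(R)=S\sigma_dR^{d-1}+\chi\mu^2L^d/2+\Ord(\ell^{d-2})=\ell^{d-1}\psi(t_+)+\Ord(\ell^{d-2})$. By Lemma~\ref{front}(c), $V_R-w_R$ is a constant plus a function that is $\Ord(R^{-1}e^{-c|z|})+\Ord(R^{-2})1_{B_R}$. Its mean is zero, so $\|V_R-w_R\|_2^2\le CR^{d-3}$. Now (\ref{taylor}) and (\ref{err}) give $\F(w_R)-\F(V_R)=\Ord(R^{d-3})$.\qed

\medskip
Using the constant profile for $K\le K_\star$ and $V_{R_n}$ for $K\ge K_\star$, we obtain, uniformly for $-m_\beta<n\le\bar n$,
\begin{equation}\label{upper}
f_L(n)\le\ell^{d-1}(\min\psi+o(1))\ .
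\end{equation}

\section{The lower bound}

At fixed $\mu$, the profile $V_R$ has one unstable direction (growth) and $d$ neutral ones (translation). We show that $\G_\mu$ is coercive in all other directions, in a neighborhood of macroscopic size. Let $R$ be admissible, and write $V=V_R$ and $\G=\G_{\mu_R}$. Let $\Omega=B_{R'}$ with $(1+\gamma/4)R\le R'\le(1+\gamma)R$, and put
$$\Lambda(v)=\Big|\int_\Omega v\dd x\Big|+\frac1R\Big|\int_\Omega x\,v\dd x\Big|\ .$$

\begin{lm}\label{main}
There is a constant $\e_1>0$ such that every $m\in\M$ with $\|m-V\|_2^2\le\e_1R^d$ satisfies
\begin{equation}\label{coerc}
\G(m)-\G(V)\ge R^{-d-1}\big(c\|m-V\|_1^2-C\Lambda(m-V)^2\big)-Ce^{-cR}\ .
\end{equation}
\end{lm}

The proof uses the foliation
$$U^\rho(x)=U_R(|x|-\rho)\ ,\qquad\vp^\rho(x)=\partial_\rho U^\rho(x)=\vp(|x|-\rho)>0\ ,\qquad e^\rho=e(U^\rho)\ .$$
Here $U_R$ and $\mu_R$ stay fixed as $\rho$ varies, and $U^R=V$. By (\ref{Fp}) and Lemma~\ref{front}(a), $|e^\rho|\le C\vp^\rho$ on all of $\T$. We first remove the part of $m$ that is not between $U^{R-\e R}$ and $U^{R+\e R}$, and then treat what is left.

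\subsection{The bulk contribution}

For $b\in[m_\beta,2]$ and a bounded function $v$ on $\T$, let
$$\Gamma(v)=\int\min\{|v|,|v-b|\}^2\dd x+\iint J(x-y)[v(x)-v(y)]^2\dd x\dd y\ .$$
We write $P$ for the perimeter.

\begin{lm}\label{cg}
There is a set $A$ with $\|v-b1_A\|_2^2+P(A)\le C\Gamma(v)$. If $Y:=\|v\|_2^2\le cL^d$, then for every set $O$,
\begin{equation}\label{sob}
Y\le C(1+Y^{1/d})\Gamma(v)\ ,\qquad\|v\|_{L^1(O)}^2\le C(|O|+Y^{1+1/d})\Gamma(v)\ .
\end{equation}
\end{lm}

\noindent{\bf Proof:} Tile $\T$ by congruent cubes with side between $1/(8d)$ and $1/(4d)$. Let $A$ be the union of those on which the average of $v$ is at least $b/2$. On the union of two adjacent cubes $J(x-y)\ge a$, so the local part of $\Gamma$ controls the variance of $v$ there. Hence it controls the squared distance of each average from $\{0,b\}$, and it is at least $c$ if exactly one of the two cubes lies in $A$. Summing gives the first claim. Next, $|A|\le4Y/b^2\le L^d/2$. The isoperimetric inequality on $\T$ gives $|A|\le CY^{1/d}P(A)\le CY^{1/d}\Gamma(v)$. Both bounds in (\ref{sob}) follow on writing $v=(v-b1_A)+b1_A$.\qed

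\medskip
Now let $\mu$ be any small number and $b=m_+-m_-$. For $0\le v\le b$,
$$F(m_-+v)-F(m_-)-\mu v\ge c\min\{v,b-v\}^2-C|\mu|v^2\ ,$$
and likewise with $m_+-v$. So (\ref{sob}) shows that small droplets and small holes are costly:
\begin{equation}\label{small}
\G_\mu(m_\mp\pm v)-\G_\mu(m_\mp)\ge c\Gamma(v)\qquad\text{if }\ 0\le v\le b\ \text{ and }\ \|v\|_2^2\le c\min\{L^d,|\mu|^{-d}\}\ .
\end{equation}
Also, $F$ is uniformly convex outside $(m_-,m_+)$, and truncation lowers the interaction. Thus
\begin{equation}\label{trunc}
\G_\mu(m)\ge\G_\mu(\widehat m)+c\|m-\widehat m\|_2^2\ ,\qquad\widehat m=(m\vee m_-)\wedge m_+\ .
\end{equation}

\begin{lm}\label{cut}
Let $\e>0$, and let $\e_1$ be small in terms of $\e$. If $R$ is large and $\|m-V\|_2^2\le\e_1R^d$, there are a profile $m'$ with $U^{R-\e R}\le m'\le U^{R+\e R}$ and a number $\K\ge0$ such that, for every set $O$,
$$\G(m)\ge\G(m')+c\K-Ce^{-c\e R}\ ,\qquad\|m-m'\|_{L^1(O)}^2\le C(|O|+\e_1R^{d+1})\K\ .$$
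\end{lm}

\noindent{\bf Proof:} For $\rho\ge R$ let $v^\rho=(\widehat m-U^\rho)_+$ and $Y(\rho)=\|v^\rho\|_2^2\le\e_1R^d$. Then $Y'=-2\int v^\rho\vp^\rho$. Since $v^\rho\le m_+-U^\rho$, Lemma~\ref{front}(a) gives
$$|\B_{U^\rho}(v^\rho)-\B_{m_-}(v^\rho)|\le C\int(U^\rho-m_-)(v^\rho)^2\le C|Y'|\ ,\qquad\Big|\int e^\rho v^\rho\Big|\le C|Y'|\ .$$
Therefore, by (\ref{submod}), (\ref{taylor}) and (\ref{small}),
$$\G(\widehat m)-\G(\widehat m\wedge U^\rho)\ge\G(U^\rho+v^\rho)-\G(U^\rho)\ge2c_2\Gamma(v^\rho)-C|Y'(\rho)|\ .$$
We claim that, for small $c_3>0$, some $\rho_+\in[R,R+\e R]$ makes the right side at least $c_2\Gamma(v^{\rho_+})-e^{-c_3\e R}$. If not, then by (\ref{sob}), on the whole interval,
$$-Y'\ge\frac{cY}{1+Y^{1/d}}+ce^{-c_3\e R}\ .$$
Then $Y$ falls below $1$ within the first third of the interval, provided that $C\e_1^{1/d}\le\e/3$. It falls below $e^{-c_3\e R}$ within the second third. It becomes negative within the last third, which is absurd.

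In the same way we cut $\widehat m\wedge U^{\rho_+}$ from below at some $\rho_-\in[R-\e R,R]$, using $v_\rho=(U^\rho-\widehat m)_+$ and comparing with $m_+-v_\rho$. Take $m'=(\widehat m\wedge U^{\rho_+})\vee U^{\rho_-}$ and $\K=\|m-\widehat m\|_2^2+\Gamma(v^{\rho_+})+\Gamma(v_{\rho_-})$. The claims follow from (\ref{trunc}) and (\ref{sob}).\qed

\subsection{The surface contribution}

\begin{lm}\label{shell}
There is a constant $\e>0$ such that (\ref{coerc}) holds whenever $U^{R-\e R}\le m\le U^{R+\e R}$.
\end{lm}

The idea is as follows. The calibration writes $\G(m)-\G(V)$ as a non-local version of $\int|\nabla H|^2$ minus a version of $(d-1)\int H^2$, where $H$ is the height of a level set. Once constants and linear functions are removed, the first term exceeds the second by the factor $2d/(d-1)$. The level sets need not be graphs, but overhangs are so expensive that they can be ignored. The first term is quadratic in $H$ only for small slopes, but convexity lets us pass to long distances, over which all slopes are small.

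\medskip
\noindent{\bf Proof:} We choose in turn small constants $\iota$, $\eta$, $\vartheta$ and $\e$, and then take $R$ large. In this proof $c$ and $C$ do not depend on these choices, $C_\eta$ may depend on $\iota$ and $\eta$, and $\Exp$ stands for any quantity bounded by $C_\e e^{-c\e R}$. Let $v=m-V$, and define $h(x)\in[R-\e R,R+\e R]$ by $m(x)=U^{h(x)}(x)$.

\smallskip\noindent{\it Step 1: the calibration.} We claim that
\begin{equation}\label{calib}
\G(m)-\G(V)=\E+\int\!\dd x\int_R^{h(x)}e^\rho(x)\vp^\rho(x)\dd\rho\ ,
\end{equation}
where
$$\E=\E[J]:=\iint J(x-y)\iint_{h(y)<\sigma<\rho<h(x)}\vp^\rho(x)\vp^\sigma(y)\dd\sigma\dd\rho\dd x\dd y\ .$$
Indeed, $f(m)-f(V)-\mu v=\int_R^h(e^\rho+J*U^\rho)\vp^\rho\dd\rho$. Put $p_x(\rho)=U^\rho(x)-V(x)$. After symmetrizing in $x$ and $y$, the terms other than the one containing $e^\rho$ add up to
$$\frac12\iint J(x-y)\Big[\int_R^{h(x)}p_y\dd p_x+\int_R^{h(y)}p_x\dd p_y-p_x(h(x))\,p_y(h(y))\Big]\dd x\dd y\ .$$
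Integration by parts turns the bracket into $\int_{h(y)}^{h(x)}[p_y(\rho)-p_y(h(y))]\dd p_x(\rho)$. This gives $\E$, and proves (\ref{calib}).

\smallskip\noindent{\it Step 2: the negative term.} For $|z|\le\e R$ and $\theta\in\Sp^{d-1}$ let
$$E(z,\theta)=(-\infty,-\e R)\cup\{t\ :\ |t|\le\e R\ ,\ R+t<h((R+t+z)\theta)\}\ .$$
This is the trace of $\{m>U(z)\}$ on a ray, shifted by $R+z$. For $|z|>\e R$ put $E(z,\theta)=(-\infty,0)$. With $E=E(z,\theta)$ and $\xi=1_E-1_{(-\infty,0)}$, define the height and the overhang by
$$H(z,\theta)=\int\xi\dd t\in[-\e R,\e R]\ ,\qquad I(z,\theta)=\int_0^\infty|E\setminus(E+\tau)|\dd\tau\ .$$
Since $I$ is the measure of the set of pairs $t'<t$ with $t\in E$ and $t'\notin E$, we have
\begin{equation}\label{xi}
\int t\,\xi\dd t=\tfrac12H^2+I\ ,\qquad\Big(\int|\xi|\dd t\Big)^2\le4\int t\,\xi\dd t\ .
\end{equation}
Let $W=\vp\,(q*\vp)\asymp\vp^2$, and put
$$Q=\iint W(z)\big(\tfrac12H^2+I\big)\dd\theta\dd z\ .$$
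If $z=|x|-\rho$ and $|z|,|\rho-R|\le\e R$, then (\ref{Ueq}) and (\ref{dT}) give
$$e^\rho(x)=T_{1/(R+z)}U(z)-T_{1/(\rho+z)}U(z)=-(1+\Ord(\e))\,\frac{d-1}2\,\frac{\rho-R}{R^2}\,q*\vp(z)\ .$$
The region $|z|>\e R$ contributes $\Exp$ to (\ref{calib}). In the variables $t=\rho-R$, $z$ and $\theta$ we therefore find
\begin{equation}\label{neg}
\G(m)-\G(V)\ge\E-(1+C\e)\tfrac{d-1}2R^{d-3}Q-\Exp\ .
\end{equation}

\smallskip\noindent{\it Step 3: the positive term.} Let $G(y)=\int[U^{h(x)}(x)-U^{h(x+y)}(x)]^2\dd x$. Recall that $\vp^\rho(x)\asymp\vp^\rho(y)$ when $|x-y|\le2$. It follows that $\E[J']\asymp\int J'G$ for every even kernel $J'\ge0$ of unit range, and that $G(y+y')\le C(G(y)+G(y'))$ for $|y|,|y'|\le1$. Averaging the last inequality and using $J\ge a$ on $B_{1/2}$, we get
\begin{equation}\label{supG}
\sup_{|y|\le1}G(y)\le C\E\ .
\end{equation}
Choose a continuous radial $J_0\ge0$ of unit range, with $J_0\ge a$ on $B_{1/3}$ and $\|J-J_0\|_1\le\iota$. By (\ref{supG}), $\E[J_0]\le(1+C\iota)\E$. Let $J_*=(J_0-\iota)_+$, and choose $\eta$ so that $J_0(x)\ge J_*(x')$ whenever $||x|-|x'||\le2\eta$. We write $J_*(s,r)$ for the value of $J_*$ at distance $(s^2+r^2)^{1/2}$.

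In $\E[J_0]$ put $x=(\rho+z)\theta$, $y=(\sigma+z')\theta'$ and $\tau=\rho-\sigma$, and keep only $|z|,|z'|\le\e R$ and $\tau<\eta$. Then
$$|x-y|^2=(z-z'+\tau)^2+(1+\Ord(\e))R^2|\theta-\theta'|^2\ ,$$
so $J_0(x-y)\ge J_*(z-z',R|\theta-\theta'|)$ if $C\e\le\eta$. Introduce the symmetric measure
$${\rm d}\pi=\vp(z)\vp(z')R^{d-1}J_*(z-z',R|\theta-\theta'|)\dd z\dd z'\dd\theta\dd\theta'\ ,\qquad z,z'\in\R\ .$$
Writing $E'=E(z',\theta')$, we obtain
\begin{equation}\label{X}
X:=\int{\rm d}\pi\int_0^\eta|E\setminus(E'+\tau)|\dd\tau\le(1+C\iota)R^{1-d}\E+\Exp\ .
\end{equation}
Let $\Theta$ be the even convex function equal to $y^2/2$ for $|y|\le\eta$, and to $\eta|y|-\eta^2/2$ otherwise. Since $|E\setminus(E'+\tau)|\ge(H(z,\theta)-H(z',\theta')-\tau)_+$, symmetry gives
\begin{equation}\label{XTheta}
X\ge\frac12\int\Theta\big(H(z,\theta)-H(z',\theta')\big)\dd\pi\ .
\end{equation}
Call $(z,\theta)$ and $(z',\theta')$ \emph{neighbors} if $|z-z'|\le\frac18$ and $R|\theta-\theta'|\le\frac18$. For neighbors $J_*\ge a/2$.

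\smallskip\noindent{\it Step 4: overhangs, and the dependence on $z$.} For any sets,
$$|E\setminus(E''+\tau+\tau')|\le|E\setminus(E'+\tau)|+|E'\setminus(E''+\tau')|\ .$$
Also $E\subset E+\tau$ for $\tau>2\e R$. So with $N=\lceil\e R/\eta\rceil$ and any $E'$,
$$I=2N\int_0^\eta|E\setminus(E+2N\tau)|\dd\tau\le2N^2\int_0^\eta\big(|E\setminus(E'+\tau)|+|E'\setminus(E+\tau)|\big)\dd\tau\ .$$
Averaging over neighbors gives
\begin{equation}\label{over}
\iint WI\dd\theta\dd z\le C_\eta\e^2R^2X\ .
\end{equation}

Next, $y^2\le C_\eta\e R\,\Theta(y)$ for $|y|\le2\e R$. Write $H(z)=H(z,\cdot)$, and $\|\cdot\|$ for the norm of $L^2(\Sp^{d-1})$. Comparing $H(z,\theta)$ and $H(z',\theta)$ with the values at their common neighbors, we get from (\ref{XTheta})
$$\iint_{|z-z'|\le1/16}\vp(z)^2\|H(z)-H(z')\|^2\dd z\dd z'\le C_\eta\e RX\ .$$
Let $\bar H_j$ be the average of $H(z)$ over $[j/32,(j+1)/32]$, and let $\vp_j=\vp(j/32)$. For $j>0$, Lemma~\ref{front}(a) gives
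$$\vp_j\|\bar H_j-\bar H_0\|\le C\sum_{i=1}^je^{-c(j-i)}\vp_i\|\bar H_i-\bar H_{i-1}\|\ ,$$
and similarly for $j<0$. By Young's inequality for convolutions,
\begin{equation}\label{hardy}
\int\vp(z)^2\|H(z)-\bar H_0\|^2\dd z\le C_\eta\e RX\ .
\end{equation}

\smallskip\noindent{\it Step 5: harmonics of degree $l\ge2$.} Let $H_l(z)$ be the component of $H(z)$ of degree $l$. We claim that
\begin{equation}\label{ang}
\int W\sum_{l\ge2}\|H_l(z)\|^2\dd z\le\Big(\frac2d+C\iota\Big)R^2X\ .
\end{equation}
Fix $z$ and put $g=H(z)$. Let $\theta''$ be the mirror image of $\theta'$ in the axis through $\theta$. As $\Theta$ is even and convex,
$$\Theta\big(g(\theta')-H(z',\theta)\big)+\Theta\big(g(\theta'')-H(z',\theta)\big)\ge2\,\Theta\Big(\frac{g(\theta')-g(\theta'')}2\Big)\ .$$
Let $\langle\cdot\rangle_\alpha$ denote the rotation invariant integral, of total mass $\sigma_d$, over pairs $(\theta',\theta'')$ that are joined by a great circle arc of length $\alpha$. Let $\alpha(\theta')$ be the angle between $\theta'$ and $e_1$. Then (\ref{XTheta}) becomes
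\begin{equation}\label{X2}
X\ge\frac12\iint\vp(z)\vp(z')\int R^{d-1}J_*(z-z',R|e_1-\theta'|)\,A_z(\alpha(\theta'))\dd\theta'\dd z'\dd z\ ,
\end{equation}
where $A_z(\alpha)=\big\langle\Theta(\frac12(g(\theta')-g(\theta'')))\big\rangle_{2\alpha}$.

Take an integer $N\ge\e R/\eta$. Cut an arc of length $2N\alpha$ into $N$ equal pieces and use Jensen's inequality. Since $|g(\theta')-g(\theta'')|\le2N\eta$, we land where $\Theta$ is quadratic:
\begin{equation}\label{chain}
A_z(\alpha)\ge\Big\langle\Theta\Big(\frac{g(\theta')-g(\theta'')}{2N}\Big)\Big\rangle_{2N\alpha}=\frac1{4N^2}\sum_l\big(1-P_l(\cos2N\alpha)\big)\|H_l(z)\|^2\ .
\end{equation}
The equality is the Funk--Hecke formula. Here $P_l$ is the Gegenbauer polynomial with $P_l(1)=1$, so that $|P_l|\le1$ on $[-1,1]$ and $P_l(\cos s)=1-\frac{l(l+d-2)}{2(d-1)}s^2+\Ord_l(s^4)$.

We use (\ref{chain}) twice. First take $N=\lceil\iota R\rceil$, and keep only neighbors in (\ref{X2}). The angle $2N\alpha$ then sweeps out $[0,\iota/4]$. Averaging over caps of radius $\iota/4$ is a compact operator, so the average of $P_l$ over such a cap is at most $\frac12$ for $l>l_0=l_0(\iota)$. Hence
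$$\int W\sum_{l>l_0}\|H_l\|^2\dd z\le C\iota^2R^2X\ .$$
Next choose $\vartheta$ so that $1-P_l(\cos s)\ge(1-\iota)\frac d{d-1}s^2$ for $2\le l\le l_0$ and $0\le s\le5\vartheta$, and take $N=\lceil\vartheta R\rceil$. Both values of $N$ are allowed if $\e\le\eta\min\{\iota,\vartheta\}$. Only $\alpha\le2/R$ occurs in (\ref{X2}), and there $A_z(\alpha)\ge(1-\iota)\frac d{d-1}\alpha^2\sum_{l=2}^{l_0}\|H_l\|^2$. Since $\|J-J_*\|_1\le C\iota$, for large $R$ we have
$$\iint\vp(z')R^{d-1}J_*(z-z',R|e_1-\theta'|)\,\alpha(\theta')^2\dd\theta'\dd z'\ge(1-C\iota)\frac{d-1}{R^2}\,q*\vp(z)\ .$$
Thus $X\ge(1-C\iota)\frac d2R^{-2}\int W\sum_{l=2}^{l_0}\|H_l\|^2\dd z$, and (\ref{ang}) follows.

\smallskip\noindent{\it Step 6: the $L^1$ norm.} Let $z=|x|-\rho$ and $|z|,|\rho-R|\le\e R$. By (\ref{jk}), Lemma~\ref{front}(a) and $f''(m_\pm)>1+c$,
$$J*\vp^\rho(x)=(1+\Ord(1/R))f''(U(z))\vp(z)\ge(1+c)\vp^\rho(x)-C\vp^\rho(x)^2\ .$$
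Integrate in $\rho$ over the interval between $R$ and $h(x)$. Up to a term whose integral in $x$ is $\Exp$, this gives
$$(1+c)|v(x)|\le J*|v|(x)+\int J(x-y)|U^{h(x)}(y)-m(y)|\dd y+C\Big|\int_R^{h(x)}\vp^\rho(x)^2\dd\rho\Big|\ .$$
Now integrate in $x$. The first term on the right gives $\|v\|_1$. The second gives at most $CL^{d/2}\E^{1/2}$, by (\ref{supG}). The third gives at most $CR^{d-1}Q^{1/2}+\Exp$, by (\ref{xi}). As $L^d\le CR^{d+1}$,
\begin{equation}\label{L1}
\|v\|_1^2\le CR^{2d-2}Q+CR^{d+1}\E+\Exp\ .
\end{equation}

\smallskip\noindent{\it Step 7: harmonics of degree $0$ and $1$, and conclusion.} We have $v=\int_R^h\vp^\rho\dd\rho$. So if $Y(x)$ is $1$ or $x_i$,
$$\int_\Omega v(x)Y(x/R)\dd x=R^{d-1}\iint\vp(z)H(z,\theta)Y(\theta)\dd\theta\dd z+\Ord(\e)\|v\|_1+\Exp\ .$$
By (\ref{hardy}) and the Schwarz inequality on $|z|\le\e R$, we have $\|\int\vp\,(H(z)-\bar H_0)\dd z\|^2\le C_\eta\e^2R^2X+\Exp$. These two estimates bound the components of $\bar H_0$ of degree $0$ and $1$. Using (\ref{hardy}) once more,
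$$\int W(\|H_0(z)\|^2+\|H_1(z)\|^2)\dd z\le CR^{2-2d}\big(\Lambda(v)^2+\e^2\|v\|_1^2\big)+C_\eta\e^2R^2X+\Exp\ .$$
Add this to (\ref{over}) and (\ref{ang}), and use (\ref{X}) and (\ref{L1}). The result is
$$Q\le\Big(\frac1d+C\iota+C_\eta\e^2\Big)R^{3-d}\E+C\e^2Q+CR^{2-2d}\Lambda(v)^2+\Exp\ .$$
Absorb $C\e^2Q$ on the left, and insert the bound in (\ref{neg}). Since $\frac{d-1}{2d}<\frac12$, for small $\iota$ and $\e$ we get
$$\G(m)-\G(V)\ge\tfrac12\E-CR^{-d-1}\Lambda(v)^2-\Exp\ .$$
The same bound on $Q$ turns (\ref{L1}) into $\|v\|_1^2\le CR^{d+1}\E+C\Lambda(v)^2+\Exp$. This proves (\ref{coerc}).\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{main}:} Take $\e$ from Lemma~\ref{shell}, and apply that lemma to the profile $m'$ of Lemma~\ref{cut}. We have $\|m-m'\|_1^2\le CR^{d+1}\K$ and $\Lambda(m-m')^2\le C(R^d+\e_1R^{d+1})\K$. For small $\e_1$ and large $R$, the gain $c\K$ absorbs the second quantity and controls the first.\qed

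\subsection{The constrained problem near a droplet}

We now restore the mass constraint and remove the additive error.

\begin{lm}\label{local}
Let $K\ge K_1$, $n\le\bar n$ and $V=V_{R_n}$. There are a constant $\e_2>0$ and a profile $u_n\in\M_n$ with the following property. If $m\in\M_n$ and $\|m-V\|_2^2\le\e_2\ell^d$, then for some $y$,
$$\F(m)\ge\F(u_n)+c\,\ell^{-d-1}\|m-u_n(\cdot-y)\|_1^2\ .$$
Moreover $f'(u_n)-J*u_n$ equals a constant $\mu_n^*$, and
$$\|u_n-V\|_1+\|u_n-V\|_\infty+|\mu_n^*-\mu_{R_n}|+|\F(u_n)-\F(V)|\le Ce^{-c\ell}\ .$$
\end{lm}

\noindent{\bf Proof:} Let $\Omega=B_{(1+\gamma/2)R_n}$. Suppose first that $m\in\M_n$ and $\|m-V\|_2^2\le\e_3\ell^d$, with $\e_3$ a small constant. The function $R\mapsto\int_\Omega V_R$ has derivative $\asymp\ell^{d-1}$ near $R_n$. So there is an $R$ with $\int_\Omega(m-V_R)=0$ and $|R-R_n|\le C\e_3^{1/2}\ell$, and Lemma~\ref{main} applies at this $R$. Note that $\F(m)=\G_{\mu_R}(m)+\mu_RnL^d$, and that
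$$\|m-V_R\|_1\ge|M(R)-M(R_n)|\ge c\ell^{d-1}|R-R_n|\ge c\|V_R-V\|_1\ .$$
Together with (\ref{Psi}), this gives
\begin{equation}\label{A}
\F(m)\ge\F(V)+c\ell^{-d-1}\|m-V\|_1^2-C\ell^{-d-3}\Big|\int_\Omega x\,m\Big|^2-Ce^{-c\ell}\ .
\end{equation}

Call $m$ \emph{centered} if $\int_\Omega x\,m=0$. If $\|m-V\|_2^2\le\e_2\ell^d$ and $|y|\le\gamma R_n/4$, then
$$\int_\Omega x\,m(x+y)\dd x=-y\int(V-m_-)+\Ord(\e_2^{1/2}\ell^{d+1})\ ,\qquad\int(V-m_-)\asymp\ell^d\ .$$
By Brouwer's theorem, applied as in \cite{Ch,FL}, $m(\cdot+y)$ is centered for some $|y|\le C\e_2^{1/2}\ell$. If $\e_2$ is small enough, (\ref{A}) applies to this translate.

Let $u$ minimize $\F$ on the weakly compact set $\{m\in\M_n:\|m-V\|_2^2\le\e_2\ell^d\}$. Then $\F(u)\le\F(V)$. By (\ref{A}), a centered translate $u_n$ of $u$ has $\|u_n-V\|_1\le Ce^{-c\ell}$ and $\F(u_n)\ge\F(V)-Ce^{-c\ell}$. So $u_n$ is a local minimizer on $\M_n$ in the $L^2$ norm. Differentiating along segments, we see that it minimizes the convex functional $w\mapsto\int(f(w)-w\,J*u_n)$ on $\M_n$. Hence $u_n=\tanh(\beta(J*u_n+\mu_n^*))$ for some constant $\mu_n^*$. Compare this with $V=\tanh(\beta(J*V+\mu_{R_n}+e(V)))$. We have $\|J*(u_n-V)\|_\infty\le Ce^{-c\ell}$, and the two profiles have the same mean. With (\ref{err}) this bounds $\mu_n^*-\mu_{R_n}$, and then $\|u_n-V\|_\infty$.

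It remains to show that $\B(v)\ge c\ell^{-d-1}t^2$ for centered $m$ in the range of (\ref{A}), where
$$v=m-u_n\ ,\qquad t=\|v\|_1\ ,\qquad\B(v):=\B_{u_n}(v)=\F(m)-\F(u_n)\ .$$
Put $\theta=\ell^{-d-2}$. If $t\ge\theta^3$, the claim follows at once from (\ref{A}). If $0<t<\theta^3$, we magnify $v$ until the error in (\ref{A}) is harmless. Write $v=v_1+v_2$ with $v_2=v1_{\{|v|>t/\theta\}}$, and put $t_2=\|v_2\|_1$. The set $\{v_2\ne0\}$ has measure at most $\theta$, $f''\ge1/\beta$, and $J$ is bounded. Hence
$$\B(v)=\B(v_1)+\B(v_2)-\int v_1\,J*v_2\ge\B(v_1)+c\theta^{-1}t_2^2-Ctt_2\ .$$
Let $s=\theta^3/t$ and $w=s(v_1+L^{-d}\int v_2)$. Then $\int w=0$, $\|w\|_\infty\le2\theta^2$, $\|w\|_1\ge s(t-2t_2)$ and $|\int_\Omega xw|\le C\ell st_2$. Compare $\B(v_1)$ and $\B(w)$ with the quadratic part of $\B$. The cubic remainder of a function $g$ is $\Ord(\|g\|_\infty^2\|g\|_1)$, so
$$\B(v_1)=s^{-2}\B(w)+\Ord(\theta t^2+tt_2)\ .$$
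Now apply (\ref{A}) to $u_n+w$ and divide by $s^2$. Altogether,
$$\B(v)\ge c\ell^{-d-1}t^2+c\theta^{-1}t_2^2-Ctt_2-C(\theta+\theta^{-6}e^{-c\ell})t^2\ .$$
Since $Ctt_2\le c\theta^{-1}t_2^2+C'\theta t^2$, the claim follows for large $\ell$.\qed

\section{Proofs of the theorems}

We need the following result of Alberti and Bellettini \cite{AB1,AB2}. Let $O\subset\R^d$ be a ball or a cube, and let $\F(m;O)$ denote (\ref{GLP}) with all integrals restricted to $O$. If $\ell_j\to\infty$ and $m_j(\ell_j\,\cdot)\to-m_\beta+2m_\beta1_E$ in $L^1(O)$, then
\begin{equation}\label{liminf}
\liminf\ell_j^{1-d}\F(m_j;\ell_jO)\ge S\,P(E;O)\ .
\end{equation}

\begin{lm}\label{compact}
For each $\e'>0$ there is a $c'>0$ such that the following holds for large $L$. Let $-m_\beta<n\le\bar n$, $m\in\M_n$ and $\F(m)\le f_L(n)+c'\ell^{d-1}$. Then either $K\le K_2$ and $\|m-n\|_2^2\le\e'\ell^d$, or $K\ge K_1$ and $\|m(\cdot+y)-V_{R_n}\|_2^2\le\e'\ell^d$ for some $y$.
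\end{lm}

\noindent{\bf Proof:} By (\ref{upper}) it suffices to consider a sequence with $L\to\infty$ and $\F(m)\le\ell^{d-1}(\min\psi+o(1))$. We pass to subsequences freely, so that $K$, $\nu$, $\lambda$ and $\ell/L$ converge, and $\psi$ refers to the limiting values. Apply Lemma~\ref{cg} to $v=m+m_\beta$ with $b=2m_\beta$. This gives a set $A$ with
$$\|v-2m_\beta1_A\|_2^2+P(A)\le C\ell^{d-1}\ ,\qquad\big||A|-D_0\big|\le C\lambda^{1/2}\ell^d\ .$$
Now $\|V_{R_n}+m_\beta-2m_\beta1_{B_{R_n}}\|_2^2\le C\ell^{d-1}$, and $\delta^2L^d\le C\ell^{d-1}$ when $K\le K_2$. So it is enough to show that $A$ differs by $o(\ell^d)$ from a ball of radius $t\ell$, where $t\ge0$ minimizes $\psi$.

Suppose that $\ell/L$ has a positive limit. Then $\lambda\to0$, and $A/L$ converges to a set in ${\mathcal T}_1$ whose volume is $\lim D_0/L^d\le\zeta$. By (\ref{liminf}), its perimeter is at most that of the ball of the same volume. Since $\zeta<\zeta_d$, it is a ball.

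Suppose now that $\ell/L\to0$. Tile $\T$ by cubes with side between $\ell$ and $2\ell$. Let $a_1\ge a_2\ge\dots$ be the volumes of $A$ in these cubes, divided by $\ell^d$. The relative isoperimetric inequality gives $\sum a_i^{1-1/d}\le C$, and so $\sum_{i>j}a_i\le Cj^{-1/d}$. Group together the cubes whose mutual distance stays $\Ord(\ell)$, and use compactness in $BV$. We obtain points $x^i$, with $|x^i-x^j|/\ell\to\infty$ for $i\ne j$, and sets $E^i\subset\R^d$, such that $(A-x^i)/\ell\to E^i$ locally in measure and
$$\sum_i|E^i|=\lim|A|/\ell^d=:\omega_dt^d\ .$$
Let $O$ be the union of the balls of radius $T\ell$ about $x^1,\dots,x^j$. By (\ref{liminf}), $\F(m;O)\ge\ell^{d-1}(S\sum_{i\le j}P(E^i;B_T)-o(1))$.

If the limit of $\lambda$ is zero, then $\omega_dt^d=\nu$. Otherwise, for small $\kappa>0$ let $O'=\{|v|<\kappa\}\setminus O$. We have $\int_Ov=2m_\beta|A\cap O|+o(\ell^d)$, and the complement of $O\cup O'$ has measure at most $|A\setminus O|+C\kappa^{-2}\ell^{d-1}$. Hence $\ell^{-d}\int_{O'}v\to2m_\beta(\nu-\omega_dt^d)$, as $L\to\infty$ and then $T,j\to\infty$. By the Schwarz inequality,
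$$\int_{O'}F(m)\ge\frac{1-C\kappa}{2\chi L^d}\Big(\int_{O'}v\Big)^2\ .$$
Letting $\kappa\to0$, we conclude in both cases that
$$\min\psi\ge\psi(t)+S\Big(\sum_iP(E^i)-\sigma_dt^{d-1}\Big)\ .$$
By the isoperimetric inequality and the strict concavity of $s\mapsto s^{1-1/d}$, the last term is non-negative. It vanishes only if at most one $E^i$ has positive measure, and that one is a ball. So this is the case, and $t$ minimizes $\psi$.\qed

\subsection{Proof of Theorem \ref{thm2}}

For $m\in\M_n$ we have $\|m-n\|_1^2=4\|(n-m)_+\|_1^2\le4L^d\|(n-m)_+\|_2^2$. So (\ref{stab}) holds with $w=n$ whenever
\begin{equation}\label{unif}
\F(m)-\F(n)\ge c\|(n-m)_+\|_2^2\ .
\end{equation}
The case $n=-1$ is trivial. If $-1<n\le-m_\beta$, then $F$ lies above its tangent line at $n$, and is uniformly convex to the left of $n$. This gives (\ref{unif}).

Now let $n>-m_\beta$, and apply Lemma~\ref{compact} with a small constant $\e'\le\e_2$. Suppose that $\F(m)\le f_L(n)+c'\ell^{d-1}$. In the first alternative take $\mu=F'(n)=\Ord(1/\ell)$, so that $m_-=n$. Then (\ref{trunc}) and (\ref{small}) give (\ref{unif}). In the second alternative Lemma~\ref{local} gives (\ref{stab}). In particular, every minimizer belongs to ${\mathcal S}_n$.

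Finally suppose that $\F(m)>f_L(n)+c'\ell^{d-1}$, and let $w$ be a minimizer. Any $m\in\M_n$ satisfies
$$\|m+m_\beta\|_1=\delta L^d+2\|(-m_\beta-m)_+\|_1\le C\ell^d+CL^{d/2}\F(m)^{1/2}\ .$$
Apply this to $m$ and to $w$, and recall that $f_L(n)\le C\ell^{d-1}$. We get
$$\ell^{-d-1}\|m-w\|_1^2\le C(\ell^{d-1}+\F(m))\le C'(\F(m)-f_L(n))\ ,$$
which is (\ref{stab}).\qed

\subsection{Proof of Theorem \ref{thm1}}

The description of $u_n$ is contained in Lemmas~\ref{front}, \ref{Rn} and~\ref{local}. By Theorem~\ref{thm2}, it remains to show that $\Delta(n)=\F(u_n)-L^dF(n)$ changes sign exactly once in the window $K_1\le K\le K_2$. By Lemma~\ref{Rn}, $\Delta=\ell^{d-1}(\psi(t_+)-\psi(0)+o(1))$. This is positive at $K_1$ and negative at $K_2$.

For $n'$ near $n$, Lemma~\ref{local} applies to $u_n+n'-n\in\M_{n'}$. It gives
$$\F(u_{n'})\le\F(u_n)+L^d\mu_n^*(n'-n)+CL^d(n'-n)^2\ .$$
Exchanging $n$ and $n'$, we see that $n\mapsto\F(u_n)$ is locally Lipschitz, and
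\begin{equation}\label{deriv}
\frac{\rm d}{{\rm d}n}\F(u_n)=L^d\mu_n^*\qquad\text{for almost every }n\ .
\end{equation}
With $m_-=m_-(\mu_{R_n})$ we have $\mu_n^*=F'(m_-)+\Ord(e^{-c\ell})$, and $n-m_-\asymp\ell^d/L^d$ by (\ref{mass}). In the window, $F''\ge c$ on $[m_-,n]$. Hence $\Delta'\le-c\ell^d$ almost everywhere, and $\Delta$ has a unique zero $n_c$.\qed

\subsection{Proof of Theorem \ref{thm3}}

The number $f_L(n)$ is either $\Phi_L(0)$ or $\F(u_n)=\Phi_L(R_n)+\Ord(\ell^{d-3})$. This gives the lower bound.

For the upper bound let $R$ minimize $\Phi_L$. We may assume that $R>0$, and we check the hypotheses of Lemma~\ref{trial}. From $\Phi_L(R)\le\Phi_L(0)$ we get $R^{d-1}\le C\delta R^d$. Thus $r_0\ge R\ge c/\delta$, which implies $r_0\asymp\ell$. From $\Phi_L(R)\le\Phi_L(r_0)$ we get $L^d\alpha^2\le Cr_0^{d-1}$. If $\alpha\le\delta/2$, then $R\ge cr_0$. If $\alpha>\delta/2$, then $\delta\le C/r_0$, and again $R\ge cr_0$. So $R$ is admissible and $\alpha$ is small. Since $\Phi_L'(r_0)>0$, $R$ is an interior minimum, and $2m_\beta F'(-m_\beta+\alpha)=(d-1)S/R$. Hence $\alpha=\Ord(1/R)$, and Lemma~\ref{trial} applies.

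To locate $n_c$, put $\ell_0=L^{d/(d+1)}$ and $B=2m_\beta\omega_d(t_+\ell/\ell_0)^d$. In the window, $B$ is a smooth function of $K$. Recall that $R_n=t_+\ell+\Ord(1)$ and $\psi'(t_+)=0$. Expanding $F$ to third order therefore gives
$$\frac{\Delta(n)}{\ell_0^{d-1}}=\Delta_0(K)+\frac{F'''(-m_\beta)}{6\ell_0}\big[(K-B)^3-K^3\big]+\Ord(\ell_0^{-2})\ ,$$
where $\Delta_0(K)=(\ell/\ell_0)^{d-1}(\psi(t_+)-\psi(0))$. We have $\Delta_0(K_\star)=0$ and, by stationarity in the radius, $\Delta_0'(K)=-B/\chi$. At $K_\star$, $B=2K_\star/(d+1)$, and so $[K^3-(K-B)^3]/B=K_\star^2(3d^2+1)/(d+1)^2$. Finally, $F'''(-m_\beta)=-2m_\beta/(\beta(1-m_\beta^2)^2)$. Solving $\Delta=0$ for $K$ gives the stated formula.\qed

\section{Other shapes}

\noindent{\bf Proof of Theorem~\ref{thm4}:} For each $k$, consider the interval of volume fractions $D_0/L^d\in[\zeta,\frac12]$ on which type $k$ has least perimeter, enlarged slightly beyond the transition volumes. There $\ell\asymp L$, and the radius of the optimal shape stays between $cL$ and $(\frac12-c)L$. For $k=d$, Lemma~\ref{local} holds on the enlarged interval as it stands, because Sections 3 and 4 use only $(1+2\gamma)r_0\le L/2$.

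For $k<d$ write $x=(x',x'')$ with $x'\in\R^k/L\mathbb Z^k$, and replace $|x|$ by $|x'|$ in the definitions of $V_R$, $U^\rho$ and $\Omega$. Use $x'$ in place of $x$ in $\Lambda$ and in the centering. Three computations change.

\smallskip\noindent{\it The fronts.} For $k=1$ take $U=\bar m$ and $\mu=0$. For $k=2$ apply Lemma~\ref{front} in $\R^2$ to the marginal of $J$, which is bounded and radial and has the same $\bar J$ and $q$. Then $2m_\beta\mu=(k-1)S/R+\Ord(R^{-2})$ and $\dot\mu\le0$. In place of (\ref{mass}) we have
$$M(R)=-m_\beta L^d+2m_\beta\omega_kR^kL^{d-k}+\Ord(L^{d-1})\ ,\qquad\dot M\asymp L^{d-1}\ .$$
So $R_n$ exists and (\ref{Psi}) holds, with the same proof. Also $\F(V_R)=S\sigma_kR^{k-1}L^{d-k}+\Ord(L^{d-2})$.

\smallskip\noindent{\it The negative term.} In Lemma~\ref{shell}, $\theta$ now ranges over $\Sigma=\Sp^{k-1}\times\big(\R^{d-k}/(L/R)\mathbb Z^{d-k}\big)$, and $|\theta-\theta'|$ is the intrinsic distance. The factor $d-1$ in (\ref{neg}) becomes $k-1$.

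\smallskip\noindent{\it The angular estimate.} Since $k\le2$, $\Sigma$ consists of one or two flat tori. In Step 5 write $\theta'=\theta+p$ and $\theta''=\theta-p$, and chain along straight lines. For the Fourier mode of frequency $\xi$, the multiplier $P_l(\cos2N\alpha)$ in (\ref{chain}) becomes $\cos(2N\xi\cdot p)$. High frequencies are handled by the Riemann--Lebesgue lemma. For the others, averaging over $p$ produces $|\xi|^2$ in place of $l(l+d-2)$. The modes controlled by $\Lambda$ in Step 7 are the constants and the $k$ coordinate functions of $\Sp^{k-1}$. On their orthogonal complement, $|\xi|^2\ge\lambda_*:=\min\{4,(2\pi R/L)^2\}$. Hence (\ref{ang}) holds with $4/\lambda_*$ in place of $2/d$, and Step 7 needs only $\lambda_*\ge k-1+c$. This is clear for slabs. For tubes, the least relevant value of $R/L$ is close to $2/9$, and $(4\pi/9)^2>1$.

\smallskip
The rest of Section 4 is unchanged. So Lemma~\ref{local} and (\ref{deriv}) hold for each type on its interval. Let ${\mathcal S}_n$ consist of the resulting local minimizers at $n$, with their translates and permutations. In the first case of the proof of Lemma~\ref{compact}, the limit is now a set of least perimeter, and so it is of one of these types. The proof of Theorem~\ref{thm2} then gives (\ref{stab}).

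Where two intervals overlap, the difference of the two free energies has opposite signs at the two ends, by the formula for $\F(V_R)$. It is strictly monotone by (\ref{deriv}), because the values of $(k-1)L/R$ at the transition volume are different. They are $\pi$ and $0$ at volume $1/\pi$, and $6$ and $9/2$ at volume $4\pi/81$. So each overlap contains exactly one transition.\qed

\medskip
Some questions remain. The constants in our theorems are not explicit, since Lemma~\ref{compact} is proved by compactness. For $d\ge4$ we say nothing about volume fractions from $\zeta_d$ on. We have also used the boundedness and the isotropy of $J$. For an anisotropic kernel one expects the same theorems with the Wulff shape in place of the ball, but Lemma~\ref{front} would need a substitute that depends on the direction.

\end{document}
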